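\documentclass[10pt]{article}

\usepackage{tikz,float}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Problem}{Problem}
\newtheorem{Fact}{Fact}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\baselineskip = 15pt

\title{A Short Proof of the Undecidability of\\ Translational Tiling with Three Tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much machinery does it take to show that tiling with three tiles is undecidable? Yang and Zhang proved this for translations of three connected tiles in dimension $4$, and stronger results have since been obtained by other methods. We give a short proof of their theorem, valid in every dimension $n\geq 3$, which assumes only Berger's theorem. Three explicit subsets of $\Z^2$ simulate an arbitrary finite set of planar tiles, and one more formula turns them into connected polycubes. In both steps, the simulated tiling is recovered by intersecting with a sublattice.
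\end{abstract}

\section{Introduction}

A \textit{tile} is a nonempty finite subset of $\Z^n$. It is \textit{connected} if any two of its cells are joined inside it by a path of unit steps, that is, if the corresponding unit cubes are connected through their facets. A set of tiles \textit{tiles} $\Z^n$ if $\Z^n$ is a disjoint union of translates of its members.

\begin{Problem}[Tiling $\Z^n$ by translations of $k$ tiles]\label{pro_main}
Fix $n$ and $k$. Can an algorithm determine, from a list of $k$ tiles in $\Z^n$, whether they tile $\Z^n$?
\end{Problem}

The answer is positive for $(n,k)=(2,1)$ \cite{b20}. Golomb \cite{g70} proved undecidability in the plane when the number of tiles is unbounded, and Ollinger \cite{o09} did so for $11$ tiles. Yang and Zhang \cite{yz24} proved undecidability for three connected tiles in dimension $4$. In dimension $3$ it is now known for three connected tiles \cite{mit25,yz25}, for two \cite{k25}, and for one \cite{dl26}. In the plane, if disconnected tiles are allowed, it is known for three tiles \cite{mit25} and for two \cite{ys26}.

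The purpose of this paper is to give a simple proof of the theorem of \cite{yz24}, which is the case $n=4$ of the following statement.

\begin{Theorem}[Three Connected Tiles]\label{thm_main}
For each fixed $n\geq 3$, no algorithm decides whether three given connected tiles tile $\Z^n$. The same is true for tilings of $\R^n$ by translates of the corresponding unions of unit cubes.
\end{Theorem}

We obtain Theorem \ref{thm_main} by lifting a planar result in which connectedness is not required.

\begin{Theorem}[Three Planar Tiles]\label{thm_2d}
From any finite set of tiles in $\Z^2$ one can compute three tiles which tile $\Z^2$ if and only if the given set does. Consequently, no algorithm decides whether three given tiles tile $\Z^2$.
\end{Theorem}

Both undecidability statements are known, so the contribution lies in the proof. The argument of \cite{yz24} uses more than twenty building blocks and has to control how all the tiles are aligned in four directions. The argument of \cite{mit25} passes through periodic satisfiability problems, periodic graph drawings and tromino gadgets. Kim \cite{k25} proves an auxiliary cyclic triomino problem undecidable, encodes it by a brick carrying towers of blockers, and then connects the tiles by a rigid dissection of a cube. The proofs in \cite{dl26,ys26} rely on systems of tiling equations over large finite groups. Here the three planar tiles are given by formulas \eqref{eq_F}--\eqref{eq_S}, and the connected tiles by formula \eqref{eq_lift}. We need no auxiliary constraint problem and no device to carry colors from one tile to another. Only one of the three planar tiles has to be forced into a pattern, and the lifting needs no forcing at all.

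Several ingredients are borrowed. Storing the whole input in one tile, letting a second tile select a part of it, and filling the rest with small tiles is Ollinger's scheme \cite{o09}. Our filler is similar to Kim's \cite{k25}, which is the product of a domino with a set that does not tile, and the two-piece block $A$ below resembles his blockers. Offsets with distinct differences (Sidon sets, or Golomb rulers) are a standard tool, which to our recollection also appears in \cite{yz25}. Connecting a tile by adding a suitable fundamental domain to it is the idea of Greenfeld and Kolountzakis \cite{gk23} and of Kim \cite{k25}. What we add is to arrange both reductions so that \emph{every} translate of an encoding tile meets a fixed sublattice in one simulated tile or not at all. This removes most of the usual analysis of how the tiles can fit together.

The only result we assume concerns \textit{Wang tiles} \cite{w61}, which are unit squares with colored edges. A \textit{Wang tiling} puts one of them, unrotated, at each point of $\Z^2$ so that neighbors agree on their common edge.

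\begin{Theorem}[Berger \cite{b66}]\label{thm_berger}
No algorithm decides whether a given finite set of Wang tiles admits a Wang tiling.
\end{Theorem}

Theorem \ref{thm_2d} is proved in Section \ref{sec_2d} and Theorem \ref{thm_main} in Section \ref{sec_3d}. Section \ref{sec_conclu} contains closing remarks.

\section{Undecidability of Tiling the Plane}\label{sec_2d}

Throughout, $[a,b)$ denotes the set of integers $x$ with $a\leq x<b$, and $\N=\{0,1,2,\dots\}$. We call the translate $T+p$ a copy of $T$ \textit{at} $p$.

\subsection{Building Blocks}

A \textit{run} of a tile $T\subset\Z^2$ is a maximal horizontal segment $[a,b)\times\{y\}$ contained in $T$. A \textit{gap} of $T$ is the segment between two consecutive runs in the same row.

\begin{Fact}\label{fct_gap}
Suppose that all runs of all tiles in a tiling have length at least $q$. Then every gap of length less than $2q$ in a placed tile is a run of another placed tile.
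\end{Fact}

\begin{proof}
A run that meets the gap belongs to another placed tile, so it contains neither of the two cells bounding the gap. Hence the gap is a disjoint union of runs, and it is too short to hold two.
\end{proof}

\begin{Fact}\label{fct_compact}
If disjoint translates of tiles from a finite set cover the quadrant $\N^2$, then the set tiles $\Z^2$. The same holds for Wang tiles.
\end{Fact}

\begin{proof}
Shift the arrangement by $(-r,-r)$ for $r=1,2,\dots$. By diagonalization, there is a subsequence along which each possible placement of a tile is eventually always present or always absent. Only finitely many placements contain a given cell, so the limit is a tiling.
\end{proof}

The next fact is due to Golomb \cite{g70}. We include a version of his argument for completeness.

\begin{Fact}\label{fct_golomb}
No algorithm decides whether a given finite set of tiles tiles $\Z^2$.
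\end{Fact}

\begin{proof}
Given a set of Wang tiles, rename the colors so that they lie in $[q,2q)$ for some $q$ and no color occurs on both a vertical and a horizontal edge. Put $I_c=[2q,2q+c)$ and $J_c=[6q,6q+c)$. Replace the Wang tile with west, east, south and north colors $a,b,c,d$ by
\[
\Big(\big([0,10q)\setminus(I_b\cup J_d)\big)\times\{0\}\Big)\ \cup\ \big((I_a-10q)\times\{0\}\big)\ \cup\ \big(J_c\times\{-1\}\big).
\]
This tile has three runs of length at least $2q$ and two short runs, of lengths $a$ and $c$.

Given a Wang tiling, place the replacement of the Wang tile at $(x,y)$ at $(10qx,y)$. The short runs exactly fill the gaps $I_b$ and $J_d$, so we get a tiling. Conversely, in any tiling, Fact \ref{fct_gap} applied to these two gaps shows that a tile at $p$ with colors $a,b,c,d$ forces a tile at $p+(10q,0)$ with west color $b$ and a tile at $p+(0,1)$ with south color $d$. No two tiles are at the same position, since each replacement contains $(0,0)$. We thus get a Wang tiling of a quadrant, and hence of the plane by Fact \ref{fct_compact}. Now apply Theorem \ref{thm_berger}.
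\end{proof}

Our three tiles are built from the two sets
\[
Y=\{0,1,3\},\qquad A=[0,5)\cup[15,20).
\]
The set $Y$ does not tile $\Z$: the translates that contain the missing point $2$ are $Y-1$, $Y+1$ and $Y+2$, and each of them meets $Y$. We divide the block $[0,20)\times Y$ into its \textit{ends} $A\times Y$ and its \textit{middle} $[5,15)\times Y$, and use the same words for translates of this block.

\subsection{The Set of Three Tiles}

Take a nonempty finite set of tiles, translated so that they all lie in a square $[0,M)^2$. List each tile $M^2$ times, once for each class of $\Z^2/M\Z^2$, and call the resulting list $P_1,\dots,P_m$. In a tiling, we give each copy the index that corresponds to the class of its position. Then:
\begin{equation}\label{eq_index}
\text{if $P_s+v$ and $P_s+v'$ have the same index $s$, then $v-v'\in M\Z^2$.}
\end{equation}

Put
\[
N=2^m,\qquad L=40N,\qquad \varphi(x,y)=(Lx,4y),\qquad \Lambda=\varphi(\Z^2).
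\]
Let $R$ be the set obtained from the segment $[-L/2,L/2)\times\{2\}$ by moving the piece $[0,3)\times\{2\}$ by $(-L,0)$ and the piece $[10,14)\times\{2\}$ by $(0,-4)$. The \textit{filler}, the \textit{encoder} and the \textit{selector} (Figure \ref{fig_selector}) are
\begin{align}
F&=[0,10)\times Y,\label{eq_F}\\
E&=\bigcup_{t=1}^m\big(\varphi(P_t)+A_t\big),\qquad\text{where } A_t=(A+20\cdot 2^t)\times Y,\label{eq_E}\\
S&=R\ \cup\ \Big(\big([-20,0)\cup[5,15)\big)\times Y\Big).\label{eq_S}
\end{align}

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[x=0.095cm,y=0.28cm]
\foreach \y in {0,1,3}
{
\draw[fill=gray!60] (-20,\y) rectangle ++(20,1);
\draw[fill=gray!60] (5,\y) rectangle ++(10,1);
}
\draw[fill=gray!20] (-80,2) rectangle (-77,3);
\draw[fill=gray!20] (-40,2) rectangle (0,3);
\draw[fill=gray!20] (3,2) rectangle (10,3);
\draw[fill=gray!20] (14,2) rectangle (40,3);
\draw[fill=gray!20] (10,-2) rectangle (14,-1);
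\fill[red] (0.5,0.5) circle (1.2pt);
\end{tikzpicture}
\end{center}
\caption{The selector, drawn with $L=80$ and stretched vertically. The set $R$ is light gray. The dot marks the cell $(0,0)$, which lies in a gap of length $5$.}\label{fig_selector}
\end{figure}

\begin{Fact}\label{fct_trace}
Every translate of $E$ meets $\Lambda$ either in the empty set or in a set of the form $\varphi(P_t+v)$.
\end{Fact}

\begin{proof}
Since $\varphi(P_t)\subset\Lambda$, we have
\[
(E+p)\cap\Lambda=\bigcup_{t=1}^m\Big(\varphi(P_t)+\big((A_t+p)\cap\Lambda\big)\Big).
\]
The sets $A_t+p$ are disjoint, and they lie in the rectangle $([0,L)\times[0,4))+p$, which contains exactly one point of $\Lambda$. So at most one of them meets $\Lambda$, and it does so in a single point $\varphi(v)$.
\end{proof}

\subsection{Tiling Pattern and Proof of Theorem \ref{thm_2d}}

\begin{proof}[Proof of Theorem \ref{thm_2d}]
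We show that $F,E,S$ tile $\Z^2$ if and only if $P_1,\dots,P_m$ do. Undecidability then follows from Fact \ref{fct_golomb}. Suppose first that we have a tiling by $F,E,S$.

\begin{itemize}
\item (\textbf{A selector occurs.}) Each column of $F$ and of $E$ is a disjoint union of translates of $Y$, and $Y$ does not tile $\Z$. So the tiling contains a selector, which we may take to be at the origin.

\item (\textbf{Each selector forces two selectors and an encoder.}) All runs of $F$ have length $10$, and all runs of $E$ have length $5$. The selector has one run of length $3$ and one of length $4$, namely the two moved pieces of $R$. Its other runs have length at least $7$. Apply Fact \ref{fct_gap} with $q=3$ to a selector at $p$. Its gap of length $3$ forces a selector at $p+(L,0)$, and its gap of length $4$ forces a selector at $p+(0,4)$. Its gap $([0,5)\times\{0\})+p$ must be a run of an encoder, so the cell $p$ is covered by an encoder. By induction, encoders cover $\varphi(\N^2)$.

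\item (\textbf{Intersect with the lattice.}) By Fact \ref{fct_trace}, the nonempty intersections of the encoders with $\Lambda$ have the form $\varphi(P_t+v)$. They are disjoint and cover $\varphi(\N^2)$. Applying $\varphi^{-1}$ and Fact \ref{fct_compact}, we see that $P_1,\dots,P_m$ tile $\Z^2$.
\end{itemize}

Conversely, suppose that we have a tiling by copies $P_s+v$, indexed so that \eqref{eq_index} holds.

\begin{itemize}
\item (\textbf{Place the selectors.}) Put a selector at every point of $\Lambda$. The two pieces of $R$ were moved by vectors of $\Lambda$, so the copies of $R$ partition the rows $y\equiv 2\pmod 4$. The other rows are partitioned into the \textit{slots}
\[
\sigma(u,j)=\varphi(u)+\big([20j,20j+20)\times Y\big),\qquad u\in\Z^2,\quad -N\leq j<N.
\]
In these rows the selectors occupy exactly the slots $\sigma(u,-1)$ and the middles of the slots $\sigma(u,0)$.

\item (\textbf{Place the encoders.}) For each copy $P_s+v$, put an encoder at $\varphi(v)-(20\cdot 2^s,0)$. It occupies exactly the ends of the slots
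\[
\sigma(u,\,2^t-2^s),\qquad 1\leq t\leq m,\quad u\in P_t+v.
\]
The number $j=2^t-2^s$ is even and $|j|<N$, so no encoder meets a selector. We have $j=0$ exactly when $t=s$. Since the copies $P_s+v$ partition $\Z^2$, the ends of each slot $\sigma(u,0)$ are covered exactly once.

A nonzero number $j=2^t-2^s$ determines $s$ and $t$, through its sign and the binary expansion of $|j|$. So if two encoders use the same slot $\sigma(u,j)$ with $j\neq0$, they come from copies $P_s+v$ and $P_s+v'$ with the same index, and both $u-v$ and $u-v'$ lie in $P_t\subset[0,M)^2$. Then $v=v'$ by \eqref{eq_index}. Hence distinct encoders are disjoint.

\item (\textbf{Place the fillers.}) Every slot is now full, or lacks only its middle, or is empty. A middle is one filler and an empty slot is two (Figure \ref{fig_slots}). Adding them gives a tiling by $F,E,S$.\qedhere
\end{itemize}
\end{proof}

\begin{figure}[H]
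\begin{center}
\begin{tikzpicture}[x=0.165cm,y=0.25cm]
\foreach \y in {0,1,3}
{
\foreach \x in {0,15,25,40} {\draw[fill=orange!40] (\x,\y) rectangle ++(5,1);}
\draw[fill=gray!60] (5,\y) rectangle ++(10,1);
\foreach \x in {30,50,60} {\draw[fill=blue!15] (\x,\y) rectangle ++(10,1);}
}
\node at (10,-1.5) {encoder and selector};
\node at (35,-1.5) {encoder and filler};
\node at (60,-1.5) {two fillers};
\end{tikzpicture}
\end{center}
\caption{A slot $\sigma(u,0)$ is filled as on the left. A slot $\sigma(u,j)$ with $j\neq0,-1$ is filled in one of the other two ways.}\label{fig_slots}
\end{figure}

\section{Undecidability of Tiling $n$-dimensional Space}\label{sec_3d}

We now lift any three tiles $T_1,T_2,T_3\subset\Z^2$ to connected tiles in $\Z^3$. Each cell becomes a vertical post together with a climbing wire, and the wire visits all the posts of its tile. We write $2T=\{2a: a\in T\}$.

\subsection{Building Blocks}

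Choose a walk $w_0=0,w_1,\dots,w_{h-1}$ in $\Z^2$, with unit steps, that visits $2(b-a)$ whenever $a$ and $b$ are cells of the same tile $T_i$. For $0\leq j<h$, put
\[
C_j=\big(w_j+\{0,1\}^2\big)\setminus 2\Z^2,\qquad D_j=C_j\cup\{0\}.
\]
A $2\times2$ square contains one point of each class of $\Z^2/2\Z^2$. Hence $C_j$ is an L-tromino, and $D_j$ again contains exactly one point of each class (Figure \ref{fig_layers}).

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.42]
\foreach \x/\y in {1/0,0/1,1/1,8/0,8/1,9/1,17/0,16/1,17/1,24/0,24/1,25/1}
{\fill[orange!40] (\x,\y) rectangle ++(1,1);}
\foreach \x/\k in {0/0,7/1,14/2,21/3}
{
\fill[gray!70] (\x,0) rectangle ++(1,1);
\draw (\x,0) grid (\x+5,2);
\node at (\x+2.5,-0.9) {$D_{\k}$};
}
\end{tikzpicture}
\end{center}
\caption{The first four layers when $w_j=(j,0)$. The origin is gray and $C_j$ is orange.}\label{fig_layers}
\end{figure}

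\subsection{The Set of Three Connected Tiles}

For $T\in\{T_1,T_2,T_3\}$, define
\begin{equation}\label{eq_lift}
T^*=\bigcup_{j=0}^{h-1}\,(2T+D_j)\times\{j\}\ \subset\ \Z^3.
\end{equation}

\begin{Fact}\label{fct_connected}
The tile $T^*$ is connected.
\end{Fact}

\begin{proof}
It is the union, over $a\in T$, of the \textit{posts} $\{2a\}\times[0,h)$ and the \textit{wires} $\bigcup_j(2a+C_j)\times\{j\}$. Consecutive squares along the walk share two adjacent cells, at most one of which lies in $2\Z^2$. So $C_j\cap C_{j+1}\neq\emptyset$, and each wire is connected. Given $a,b\in T$, possibly equal, choose $j$ with $w_j=2(b-a)$. Then $w_j+(1,0)\in C_j$, so the wire of $a$ contains the cell $(2b+(1,0),j)$, which is adjacent to the post of $b$. Thus every wire touches every post.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The tiles $T_i^*$ are connected and computable from the $T_i$. The first two steps below show that they tile $\Z^3$ if and only if the $T_i$ tile $\Z^2$. By Theorem \ref{thm_2d}, this settles the case of $\Z^3$.

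\begin{itemize}
\item (\textbf{From the plane to space.}) Suppose that the copies $T_i+v$ partition $\Z^2$. Then the sets $2T_i+2v$ partition $2\Z^2$. Since $D_j$ has one point in each class modulo $2\Z^2$, the sets $2T_i+2v+D_j$ partition $\Z^2$ for each $j$. So the copies $T_i^*+(2v,0)$ partition the slab $\Z^2\times[0,h)$. Stacking such slabs tiles $\Z^3$.

\item (\textbf{From space to the plane.}) Take any tiling of $\Z^3$ by the $T_i^*$. A placed tile that meets the plane $\Z^2\times\{0\}$ has a cross section $2T_i+D_j+p$ there, for some $j$ and some $p\in\Z^2$. The set $D_j+p$ contains exactly one point $2v$ of $2\Z^2$, so
\[
(2T_i+D_j+p)\cap2\Z^2=2(T_i+v).
\]
These intersections partition $2\Z^2$. Dividing by $2$ gives a tiling of $\Z^2$ by the $T_i$.

\item (\textbf{Dimension four and higher.}) The tiles $T_i^*\times\{0\}^{n-3}$ are connected, and each of their translates lies in a single coset of $\Z^3\times\{0\}^{n-3}$. So they tile $\Z^n$ if and only if the $T_i^*$ tile $\Z^3$.

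\item (\textbf{Real translations.}) Replacing cells by unit cubes turns a tiling of $\Z^n$ into a tiling of $\R^n$. Conversely, a tiling of $\R^n$ by arbitrary translates involves countably many unit cubes, so some coset $z+\Z^n$ avoids all their boundaries. Each placed tile meets this coset in a translate of the corresponding lattice tile, which gives a tiling of $\Z^n$.\qedhere
\end{itemize}
\end{proof}

\section{Conclusion}\label{sec_conclu}

We have derived the theorem of Yang and Zhang from Berger's theorem by reducing the number of tiles to three in the plane and only afterwards making the tiles connected. We made no attempt to keep the tiles small. The numbers $2^t$ could be replaced by any $m$ distinct positive even integers with distinct differences, with $N$ equal to the largest of them.

Section \ref{sec_3d} never uses the fact that there are three tiles, so it applies to any finite set of planar tiles. It does need the third dimension, and therefore gives no information on the following question, which is also left open in \cite{ys26}.

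\begin{Problem}[Problem \ref{pro_main} for two connected planar tiles]
Can an algorithm determine whether two given connected tiles tile $\Z^2$?
\end{Problem}

\begin{thebibliography}{99}

\bibitem{b66}
R.~Berger, The undecidability of the domino problem, \textit{Mem. Amer. Math. Soc.} 66 (1966).

\bibitem{b20}
S.~Bhattacharya, Periodicity and decidability of tilings of $\Z^2$, \textit{Amer. J. Math.} 142 (2020), 255--266.

\bibitem{dl26}
E.~D.~Demaine and S.~Langerman, Tiling 3D space by (translates of) a single polycube is undecidable, arXiv:2610.12392, 2026.

\bibitem{g70}
S.~W.~Golomb, Tiling with sets of polyominoes, \textit{J. Combin. Theory} 9 (1970), 60--71.

\bibitem{gk23}
R.~Greenfeld and M.~N.~Kolountzakis, Tiling, spectrality and aperiodicity of connected sets, arXiv:2305.14028, 2023.

\bibitem{k25}
Y.~Kim, Undecidability of translational tiling with 2 polycubes, arXiv:2508.11725, 2025.

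\bibitem{mit25}
MIT--ULB CompGeom Group, Z.~Abel, H.~Akitaya, L.~Chung, E.~D.~Demaine, J.~Diomidova, D.~Hendrickson, S.~Langerman and J.~Lynch, Undecidability of tiling with a tromino, arXiv:2509.07906, 2025.

\bibitem{o09}
N.~Ollinger, Tiling the plane with a fixed number of polyominoes, in \textit{Language and Automata Theory and Applications}, Lecture Notes in Comput. Sci. 5457, Springer, 2009, 638--647.

\bibitem{w61}
H.~Wang, Proving theorems by pattern recognition II, \textit{Bell System Tech. J.} 40 (1961), 1--41.

\bibitem{ys26}
C.~Yang and J.~Shen, Undecidability of tiling the plane by translations of two tiles, arXiv:2612.28486, 2026.

\bibitem{yz24}
C.~Yang and Z.~Zhang, Undecidability of translational tiling with three tiles, arXiv:2412.10646, 2024.

\bibitem{yz25}
C.~Yang and Z.~Zhang, On the undecidability of tiling the 3-dimensional space with a set of 3 polycubes, arXiv preprint, 2025.

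\end{thebibliography}

\end{document}
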